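\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\title{A short proof of Weibel's relation for f-vectors of Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weibel proved that the face numbers of a Minkowski sum of $r\geq d$ polytopes in general orientations in $\R^d$ are given by a linear formula in the face numbers of the sums of fewer than $d$ summands.

We give a self-contained proof that takes about one page. The relation is checked in a single direction, where it reduces to $(1+x)^n(1+x)^{-n}=1$, and is then added up with signs over the cells of a hyperplane arrangement. The argument treats faces of all dimensions together. It also applies to summands of any dimension, under a weaker hypothesis than general orientations.
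\end{abstract}

\section{Introduction}

Given polytopes $P_1,\ldots,P_r$ in $\R^d$, their \emph{Minkowski sum} $P=P_1+\cdots+P_r$ consists of the points $x_1+\cdots+x_r$ with $x_i\in P_i$. A basic question is how large the number $f_k(P)$ of its $k$-dimensional faces can be. The product $f_0(P_1)\cdots f_0(P_r)$ bounds the number of vertices. This bound can be attained when $r<d$~\cite{FW07}, but not by $r\geq d\geq2$ full-dimensional summands~\cite{Sanyal}.

In questions of this kind, the summands may be taken \emph{in general orientations}~\cite{FW10}, a condition recalled in Section~\ref{sec:mink}. For such summands, Fogel, Halperin and Weibel~\cite{FHW} showed in dimension $3$ that the summands and their pairwise sums determine the number of vertices. Weibel then extended this to all dimensions and all faces. Write $[r]=\{1,\ldots,r\}$ and $P_S=\sum_{i\in S}P_i$ for $S\subseteq[r]$.

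\begin{thm}[Weibel~\cite{Weibel}]\label{thm:main}
Suppose that $r\geq d$ and that $P_1,\ldots,P_r\subset\R^d$ are $d$-dimensional polytopes in general orientations, with sum $P$. Let $0\leq k\leq d-1$. Put $\alpha=2$ if $k=0$ and $d$ is odd, and $\alpha=0$ in all other cases. Then
\[
f_k(P)-\alpha=\sum_{j=1}^{d-1}(-1)^{d-1-j}\binom{r-1-j}{d-1-j}
\sum_{S\subseteq[r],\,|S|=j}\bigl(f_k(P_S)-\alpha\bigr).
\]
\end{thm}

Weibel's proof represents faces by witnesses on the sphere of directions, called western-most corners. Their definition takes a generic chain of subspaces, spherical coordinates and a recursion on the dimension. One then has to show that the witnesses exist, are unique, can be recognized locally, and persist in the right partial sums.

The earlier work closest to ours is by Mont\'ufar, Ren and Zhang~\cite{MRZ}. They prove a Zaslavsky-type formula involving the M\"obius function of an intersection poset and the Euler characteristics of its elements. Combining it with Weibel's approach, they extend the relation for vertices to summands of any dimension. Tran and Wang~\cite{TW} count regions of tropical arrangements by inclusion-exclusion for the Euler characteristic. Before that, Fukuda and Weibel~\cite{FW10} had used Euler characteristics of subdivided normal cones to prove a different linear relation.

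We also use signed counting, but we apply inclusion-exclusion to one direction at a time, before any faces are counted. In a fixed direction, all but at most $d-1$ summands contribute a single point, and the relation is a short computation (Lemma~\ref{lem:id}). Each face number is a signed sum over directions, with signs that do not depend on the partial sum (Lemma~\ref{lem:count}). The theorem follows by linearity, and $\alpha$ appears as the term of the empty sum. No witness, generic choice, intersection poset or M\"obius function is needed.

Both ingredients are classical. Lemma~\ref{lem:id} is a form of Vandermonde's convolution, and is equivalent to the binomial identity used in~\cite{Weibel}. The cutting argument in Lemma~\ref{lem:count} is the one in Lawrence's proof of Euler's relation~\cite{Lawrence}; see also Nef~\cite{Nef}. The contribution of this note is the way they are combined, and both are proved in full.

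Section~\ref{sec:mink} fixes the notation, and Section~\ref{sec:3d} illustrates the idea in dimension $3$. The proof is in Section~\ref{sec:proof}. Section~\ref{sec:max} deduces the order of the number of vertices, and Section~\ref{sec:sum} concludes.

\section{Minkowski sums}\label{sec:mink}

For a polytope $Q\subset\R^d$ and a vector $l\in\R^d$, let $\cS(Q;l)$ be the set of points of $Q$ that maximize $\langle l,\cdot\rangle$. These sets are the \emph{faces} of $Q$, and they include $Q=\cS(Q;0)$. The \emph{normal cone} of a face $F$ is
\[
\cN(F;Q)=\{l\in\R^d:\cS(Q;l)=F\}.
\]
It is defined by the conditions
\begin{equation}\label{eq:cone}
\langle l,u-v\rangle=0,\qquad \langle l,u-w\rangle>0,
\end{equation}
where $u,v$ run over the vertices of $F$ and $w$ over the other vertices of $Q$. It is therefore a nonempty, relatively open convex set of dimension $d-\dim F$.

We set $P_\emptyset=\{0\}$. A linear function is maximized over a sum by maximizing it over each term, so for every $S\subseteq[r]$,
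\begin{equation}\label{eq:dec}
\cS(P_S;l)=\sum_{i\in S}\cS(P_i;l).
\end{equation}
The summands are \emph{in general orientations} if $\dim\cS(P;l)=\sum_{i=1}^r\dim\cS(P_i;l)$ for every $l\neq0$. The left side is at most $d-1$, which gives the only consequence of general orientations that we use:
\begin{equation}\label{eq:star}
\text{for each $l\neq0$, at most $d-1$ of the faces $\cS(P_i;l)$ are not single points.}\tag{$*$}
\end{equation}

\section{Vertices in dimension 3}\label{sec:3d}

This section is an illustration and is not used in the proof. Take $d=3$ and $k=0$ in Theorem~\ref{thm:main}. For $S\neq\emptyset$, the unit vectors $l$ for which $\cS(P_S;l)$ is not a vertex form a graph $X_S$ on the sphere, with $f_2(P_S)$ nodes and $f_1(P_S)$ arcs. By~\eqref{eq:dec}, $X_S$ is the union of the graphs $X_{\{i\}}$ with $i\in S$. By~\eqref{eq:star}, no point lies on three of these. Checking the points that lie on none, one or two of them gives an identity of indicator functions:
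\[
\mathbf 1_{X_{[r]}}=\sum_{i<j}\mathbf 1_{X_{\{i,j\}}}-(r-2)\sum_i\mathbf 1_{X_{\{i\}}}.
\]
Add up this identity over the arcs of $X_{[r]}$ and subtract it over the nodes. Subdividing an arc does not change the number of arcs minus the number of nodes, so $X_S$ contributes $f_1(P_S)-f_2(P_S)=f_0(P_S)-2$. The result is the formula of the theorem.

\section{Proof in all dimensions}\label{sec:proof}

Let $r\geq d$, and for $0\leq j\leq d-1$ put
\[
c_j=(-1)^{d-1-j}\binom{r-1-j}{d-1-j}.
\]

\begin{lemma}\label{lem:id}
Let $h$ be a real function on the subsets of $[r]$. Suppose there is a set $I\subseteq[r]$ of size $d-1$ such that $h(S)=h(S\cap I)$ for all $S$. Then
\begin{equation}\label{eq:id}
h([r])=\sum_{S\subseteq[r],\,|S|<d}c_{|S|}\,h(S).
\end{equation}
\end{lemma}

\begin{proof}
Let $n=r-d+1$, the number of indices outside $I$. By the binomial series, $c_j$ is the coefficient of $x^{d-1-j}$ in $(1+x)^{-n}$. Group the terms of~\eqref{eq:id} according to $T=S\cap I$. Then $h(T)$ receives the weight
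\[
\sum_{i=0}^{d-1-|T|}\binom{n}{i}c_{|T|+i},
\]
which is the coefficient of $x^{d-1-|T|}$ in $(1+x)^n(1+x)^{-n}=1$. This weight is $1$ for $T=I$ and $0$ otherwise, so the sum equals $h(I)=h([r])$.
\end{proof}

Consider all hyperplanes $(u-v)^\perp$, where $u$ and $v$ are distinct vertices of the same partial sum $P_S$, together with the coordinate hyperplanes. They partition $\R^d$ into finitely many \emph{cells}: two vectors are in the same cell if, for each hyperplane, both lie on it or both lie strictly on the same side. One cell is $\{0\}$. By~\eqref{eq:cone}, every normal cone of every $P_S$ is a union of cells, so the face $\cS(P_S;l)$ depends only on the cell $C$ containing $l$. Fix $k$, and define
\[
h_C(S)=\begin{cases}1&\text{if $\dim\cS(P_S;l)=k$ for $l\in C$,}\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:count}
For every $S\subseteq[r]$, including $S=\emptyset$,
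\[
f_k(P_S)=\sum_{\text{cells }C}(-1)^{d-k-\dim C}\,h_C(S).
\]
\end{lemma}

\begin{proof}
Let $F$ be a $k$-dimensional face of $P_S$, and cut $\cN(F;P_S)$ by the hyperplanes, one after another. A hyperplane that misses or contains a relatively open convex set of dimension $m$ leaves it whole. Any other hyperplane splits it into three relatively open convex pieces, of dimensions $m$, $m-1$ and $m$. The sum of $(-1)^{\dim}$ over the pieces therefore keeps its initial value $(-1)^{d-k}$. The final pieces are the cells contained in $\cN(F;P_S)$, so these cells contribute exactly $1$ to the right side. Now sum over $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C\neq\{0\}$ be a cell and let $l\in C$. By~\eqref{eq:star}, there is a set $I$ of $d-1$ indices such that $\cS(P_i;l)$ is a point for all $i\notin I$. By~\eqref{eq:dec}, $\cS(P_S;l)$ is then a translate of $\cS(P_{S\cap I};l)$, so $h_C(S)=h_C(S\cap I)$. Thus $h_C$ satisfies~\eqref{eq:id}, by Lemma~\ref{lem:id}. As~\eqref{eq:id} is linear in $h$, it also holds for
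\[
g(S)=\sum_{C\neq\{0\}}(-1)^{d-k-\dim C}\,h_C(S).
\]
Only the cell $\{0\}$ has been left out, and $\cS(P_S;0)=P_S$. So Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:g}
g(S)=\begin{cases}f_k(P_S)-(-1)^{d-k}&\text{if $\dim P_S=k$,}\\ f_k(P_S)&\text{otherwise.}\end{cases}
\end{equation}
For $S\neq\emptyset$ we have $\dim P_S=d>k$, so $g(S)=f_k(P_S)$. Since $P_\emptyset$ is a point, $g(\emptyset)$ is $1-(-1)^d$ if $k=0$ and $0$ if $k>0$. That is, $g(\emptyset)=\alpha$.

Constant functions satisfy~\eqref{eq:id} by Lemma~\ref{lem:id}, and hence so does $g-\alpha$. For this function the term $S=\emptyset$ vanishes, and~\eqref{eq:id} is the formula of the theorem.
\end{proof}

Up to and including~\eqref{eq:g}, the proof used only~\eqref{eq:star}, and nothing about the dimensions of the summands. It has therefore also established the following statement.

\begin{thm}\label{thm:gen}
Let $P_1,\ldots,P_r\subset\R^d$, $r\geq d$, be nonempty polytopes of any dimensions that satisfy~\eqref{eq:star}. For $0\leq k\leq d-1$, the numbers $g(S)$ given by~\eqref{eq:g} satisfy
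\[
g([r])=\sum_{j=0}^{d-1}(-1)^{d-1-j}\binom{r-1-j}{d-1-j}\sum_{S\subseteq[r],\,|S|=j}g(S).
\]
\end{thm}

The possibility of an extension to lower-dimensional summands is noted in~\cite{Weibel}, and for vertices such an extension is proved in~\cite{MRZ}. The correction term in~\eqref{eq:g} also occurs in~\cite{FW10}.

\section{Maximum number of vertices}\label{sec:max}

Let $r\geq d$ full-dimensional summands have $N$ vertices in total. They can be replaced by summands in general orientations with the same f-vectors, without decreasing any face number of the sum~\cite[Theorem~1]{FW10}. We have $|c_j|\leq r^{d-1-j}\leq N^{d-1-j}$, and the product bound gives $\sum_{|S|=j}f_0(P_S)\leq N^j$. Since $0\leq f_0(P_S)-\alpha\leq f_0(P_S)$ for $S\neq\emptyset$, Theorem~\ref{thm:main} yields
\[
f_0(P)\leq 2+(d-1)N^{d-1}.
\]
For fixed $d$ this recovers Weibel's bound $O(N^{d-1})$, and also his bound $O(r^{d-1}n^{d-1})$ for summands with at most $n$ vertices each.

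Weibel obtains better constants from a separate inequality, $f_k(P)\leq\sum_{|S|=d-1}f_k(P_S)$, which he derives from the witnesses. That inequality is not part of Theorem~\ref{thm:main}, and we do not reprove it here. Tight upper bounds for all face numbers are given by Adiprasito and Sanyal~\cite{AS}.

\section{Summary}\label{sec:sum}

Weibel's relation holds in each nonzero direction separately, because at most $d-1$ summands matter there. A signed count of cells carries it over to the face numbers. The same count accounts for the constant $\alpha$ and for the corrections needed when the summands are not full-dimensional.

\end{document}
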